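\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\emb}{\hookrightarrow}

\begin{document}
\title[Besov spaces defined by differences]{Besov spaces defined by differences: all embeddings, all weights, and the critical index $2/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the Besov spaces defined by an $L_p$-modulus of smoothness, $1\le p\le\infty$, and an arbitrary weight with the Fourier-analytic spaces $B^\sigma_{u,r}$ and $F^\sigma_{u,r}$, $0<u,r\le\infty$. We obtain:
\begin{enumerate}
\item Necessary and sufficient conditions for the embeddings in both directions, with no exceptional values of the parameters;
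\item A transition at $r=2/3$ for the target spaces $F^\sigma_{1,r}$. In particular, the $L_1(\ell_r)$-norm of $N$ consecutive Littlewood--Paley pieces of $f$ is at most $\|f\|_1$ times a constant of exact order $N$, $N\sqrt{\log N}$ or $N^{1/r-1/2}$, according as $r>2/3$, $r=2/3$ or $r<2/3$;
\item The list of all cases in which spaces of the two kinds coincide.
\end{enumerate}
The main tools are a stopping time argument and a recursive superposition of Riesz products.
\end{abstract}

\tableofcontents

\section{Introduction}

Smoothness can be measured by differences or by Littlewood--Paley decompositions. The two methods lead to different spaces when the smoothness is close to zero or to the order of the difference. This paper determines how the resulting spaces are related.

\subsection{Besov and Triebel--Lizorkin spaces}
All spaces are defined on $\R^d$. Let $1\le p\le\infty$, $0<q\le\infty$ and $m\in\N$, and let $w=(w_j)_{j\ge0}$ be a non-negative sequence. The space $\BB=\BB^{w,m}_{p,q}$ is given by
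\[
\|f\|_{\BB}=\|f\|_p+\big\|\big(w_j\,\omega_m(f,2^{-j})_p\big)_{j\ge0}\big\|_{\ell_q},
\]
where $\omega_m(f,t)_p$ is the modulus of smoothness of order $m$. We assume that $w_0\ge1$, which does not affect the space, and that $(2^{-jm}w_j)\in\ell_q$, without which $\BB$ contains only constants. Nothing else is required of $w$. The weight $(1+j)^b$ gives the space $\BB^{0,b}_{p,q}$ of logarithmic smoothness, and $2^{jm}(1+j)^b$ gives the logarithmic Lipschitz spaces. The spaces $L_p$ and $BV$ are also included.

Let $0<u,r\le\infty$, and let $\sigma$ be a positive sequence with $\sigma_{j+1}\asymp\sigma_j$. The letter $A$ stands for $B$ or $F$, and $A^\sigma_{u,r}$ is the Besov or Triebel--Lizorkin space of smoothness $\sigma$; see Section \ref{ss:spaces}. We write $A^{s,\xi}_{u,r}$ if $\sigma_j=2^{js}(1+j)^\xi$, and $A^s_{u,r}$ if also $\xi=0$.

For $1<p<\infty$ and $b>-1/q$, Dom\'inguez and Tikhonov \cite[Theorem 3.1]{DT1} proved that
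\begin{equation}\label{DT}
\begin{aligned}
F^{0,\,b+1/q+(1/2-1/r)_+}_{p,r}&\emb\BB^{0,b}_{p,q}&&\text{if }q\ge\max\{p,r\},\\
\BB^{0,b}_{p,q}&\emb F^{0,\,b+1/q-(1/r-1/2)_+}_{p,r}&&\text{if }q\le\min\{p,r\}.
\end{aligned}
\end{equation}
For $p>2d/(d+1)$ they showed that \eqref{DT} is sharp when $r=2$, that the embeddings
\[
B^{0,b+1/\min\{2,p,q\}}_{p,q}\emb\BB^{0,b}_{p,q}\emb B^{0,b+1/\max\{2,p,q\}}_{p,q}
\]
of Cobos and Dom\'inguez \cite{CD} are sharp, and that $\BB^{0,b}_{p,q}=B^{0,\xi}_{p,q}$ forces $p=q=2$, as Sickel had conjectured. The proof of \eqref{DT} uses the square function description of $\BB^{0,b}_{p,q}$ from \cite{CDT}, which needs $1<p<\infty$.

Logarithmic Lipschitz spaces were treated afterwards in \cite{DHT}. In \cite{DT2} both logarithmic scales were identified, for $1<p<\infty$, with truncated Triebel--Lizorkin spaces, and an embedding theory for truncated spaces was developed. These papers and \cite{DT1} also contain embeddings between the logarithmic scales and $B$-spaces at $p=1,\infty$. For general $\sigma$, Caetano and Leopold \cite{CL} characterized the embedding of $A^\sigma_{u,r}$ into $L_{\max\{1,u\}}$, and Moura, Neves and Schneider \cite{MNS} characterized embeddings into generalized H\"older spaces. The study of $\BB$ for general weights goes back to Gol'dman \cite{Go} and Netrusov \cite{Ne}.

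\subsection{Goals and results}
Our goal is a criterion valid for all $w$, $\sigma$ and all exponents. The weight $w$ enters only through
\[
\Phi_n=\big\|\big(w_j\min\{1,2^{(n-j)m}\}\big)_{j\ge0}\big\|_{\ell_q},\qquad \Psi_n=2^{-nm}\Phi_n .
\]
The sequence $\Phi$ is non-decreasing and $\Psi$ is non-increasing. Put $n_0=0$, and let $n_{k+1}$ be the least $n$ such that
\begin{equation}\label{blocks}
\Phi_n\ge2\Phi_{n_k}\qquad\text{and}\qquad\Psi_n\le\Psi_{n_k}/2 .
\end{equation}
If there is no such $n$, put $n_{k+1}=\infty$ and stop. The \emph{blocks} $I_k=[n_k,n_{k+1})$ form a partition of $\N_0$. Put $m_k=0$ if $\Phi_j<2\Phi_{n_k}$ for all $j\in I_k$, and $m_k=m$ otherwise. We write
\[
\|x\|_{\ell_\tau(\ell_\rho)}=\big\|\big(\|x\|_{\ell_\rho(I_k)}\big)_k\big\|_{\ell_\tau},\qquad
\frac1{s\ominus t}=\Big(\frac1s-\frac1t\Big)_+ .
\]
All conditions are expressed in terms of the sequence
\begin{equation}\label{defa}
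a_j=2^{jd(1/p-1/u)}\,\sigma_j/\Phi_j .
\end{equation}
For $u\le p$ and for $u\ge p$, respectively, and $\mu\in\N_0$, let
\[
\alpha=\begin{cases}\min\{p,2\},&u=p<\infty,\\ p,&u<p<\infty,\\ 1,&p=\infty,\end{cases}
\qquad
\beta(\mu)=\begin{cases}\max\{p,2\},&u=p>1,\\ p,&u>p>1,\\ 1,&u>p=1,\ d\ge2,\ \mu\ge1,\\ \infty,&p=1\text{ otherwise}.\end{cases}
\]

\begin{thm}\label{T1}
The embedding $A^\sigma_{u,r}\emb\BB$ holds if and only if $u\le p$ and the following condition is satisfied.
\begin{enumerate}[\upshape(i)]
\item For $A=B$: $\ 1/a\in\ell_{q\ominus r}(\ell_{\alpha\ominus r})$.
\item For $A=F$ and $u=p<\infty$: $\ 1/a\in\ell_{q\ominus\max\{p,r\}}(\ell_{2\ominus r})$.
\item For $A=F$ otherwise: the condition in {\upshape(i)} for the space $B^\sigma_{u,u}$.
\end{enumerate}
\end{thm}

The opposite direction requires a further functional. Write $x[i,j)=\sum_{i\le l<j}x_l$. For a finite interval $I\subset\N_0$, let $V(a,I)$ be the infimum of $\sum_{j\in I}M_j$ over the positive sequences $M$ such that
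\begin{equation}\label{defV}
\sum_{\nu=1}^n\left(\frac{a[j_{\nu-1},j_\nu)}{M[j_0,j_\nu)}\right)^2\le1
\quad\text{whenever } j_0<\dots<j_n,\ \ [j_0,j_n)\subset I .
\end{equation}
For infinite $I$ take the supremum over finite subintervals. Lemma \ref{LV} shows that
\begin{equation}\label{Vmon}
V(a,I)\asymp\sum_{j\in I}a_j\sqrt{\log(2+j-\min I)}\qquad\text{if $a$ is non-increasing on $I$}.
\end{equation}

\begin{thm}\label{T2}
The embedding $\BB\emb A^\sigma_{u,r}$ holds if and only if $u\ge p$ and the following condition is satisfied.
\begin{enumerate}[\upshape(i)]
\item For $A=B$: $\ \big(\|a\|_{\ell_{r\ominus\beta(m_k)}(I_k)}\big)_k\in\ell_{r\ominus q}$.
\item For $A=F$ and $u>p$: the condition in {\upshape(i)} for the space $B^\sigma_{u,u}$.
\item For $A=F$ and $u=p$:
\begin{equation}\label{C1}
a\in\ell_{\min\{p,r\}\ominus q}(\ell_{r\ominus2}),
\end{equation}
and, when $p=1$, in addition
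\begin{equation}\label{C2}
a\in\ell_{1\ominus q}(\ell_1)\ \text{ if } r\ne\tfrac23,\qquad
\big(V(a,I_k)\big)_k\in\ell_{1\ominus q}\ \text{ if } r=\tfrac23 .
\end{equation}
\end{enumerate}
\end{thm}

For logarithmic weights, \eqref{DT} now takes its final form.

\begin{cor}\label{Clog}
Let $1\le p\le\infty$, $0<q,r\le\infty$, $b>-1/q$ and $\eta=\xi-b-1/q$.
\begin{enumerate}[\upshape(i)]
\item Put $\eta_0=(1/2-1/r)_+$ if $p<\infty$, and $\eta_0=1$ if $p=\infty$. Then $F^{0,\xi}_{p,r}\emb\BB^{0,b}_{p,q}$ if and only if $\eta>\eta_0$, or $\eta=\eta_0$ and $q\ge\max\{p,r\}$.
\item Let $p>1$. Then $\BB^{0,b}_{p,q}\emb F^{0,\xi}_{p,r}$ if and only if $\eta<-(1/r-1/2)_+$, or equality holds and $q\le\min\{p,r\}$.
\item $\BB^{0,b}_{1,q}\emb F^{0,\xi}_{1,r}$ if and only if $\eta<-\max\{1,1/r-1/2\}$, or equality holds and
\[
r>\tfrac23,\ \ q\le1\qquad\text{or}\qquad r<\tfrac23,\ \ q\le r .
\]
\end{enumerate}
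\end{cor}

Thus the second embedding in \eqref{DT} extends to $p=1$ exactly when $r<2/3$. At $r=2/3$ the limiting embedding fails for every $q$. The transition is already visible in $L_1$.

\begin{cor}\label{CL1}
The embedding $L_1\emb F^\sigma_{1,r}$ holds if and only if $\sigma\in\ell_1$ for $r>2/3$, $V(\sigma,\N_0)<\infty$ for $r=2/3$, and $\sigma\in\ell_{2r/(2-r)}$ for $r<2/3$. Moreover, for $N\ge2$,
\[
\sup_{\|f\|_1\le1}\Big\|\Big(\sum_{j=1}^N|\Delta_jf|^r\Big)^{1/r}\Big\|_1\asymp
\begin{cases}N,&r>2/3,\\ N\sqrt{\log N},&r=2/3,\\ N^{1/r-1/2},&r<2/3.\end{cases}
\]
\end{cor}

We also settle Sickel's question for general weights.

\begin{cor}\label{Ceq}
We have $\BB=A^\sigma_{u,r}$ if and only if $u=p$, $\sigma\asymp\Phi$, and one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $\sup_k|I_k|<\infty$, $r=q$, and either $A=B$ or $p=q$;
\item $p=q=r=2$;
\item there are finitely many blocks, $1<p<\infty$, $r=2$, and either $A=F$ or $p=2$.
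\end{enumerate}
\end{cor}

\begin{rem}
(i) Theorems \ref{T1} and \ref{T2} contain the known cases listed above. In particular, no novelty is claimed for logarithmic weights with $1<p<\infty$. The discretization \eqref{blocks} and Lemma \ref{Ldec} follow a classical method; see \cite{BK,Go,Ja,Ne}. The new points are the completeness of the criteria and, above all, the case $u=p=1$, $r<1$. We know of no earlier appearance of the index $2/3$ or of $V$ in this problem.

(ii) As in \cite{DT1}, we take $p\ge1$. For $p<1$ the space $\BB^{0,b}_{p,q}$ contains functions that are not locally integrable, and this range is not treated here.
\end{rem}

\subsection{Structure of the paper}
Section \ref{s:pre} lists the classical facts we use and decomposes $\BB$ into blocks. Section \ref{s:L1} contains the estimates in $L_1$, which are the core of the paper. The conditions in Theorems \ref{T1} and \ref{T2} are shown to be sufficient in Section \ref{s:suf} and necessary in Section \ref{s:nec}. The corollaries are proved in Section \ref{s:cor}.

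\section{Preliminaries}\label{s:pre}

\subsection{General notation}
Constants in $\lesssim$ and $\asymp$ do not depend on the functions, test sequences, indices and intervals involved. The \emph{spectrum} of $f$ is the support of $\widehat f$. We denote by $\mathcal D_j$ the dyadic cubes of side $2^{-j}$, and by $\langle g\rangle_Q$ the average of $g$ over $Q$. We write $x=(x_1,x')\in\R^d$ and $W^0_p=L_p$.

By H\"older's inequality and its converse, the norm of the multiplier $c\mapsto xc$ from $\ell_t$ to $\ell_s$ is $\|x\|_{\ell_{s\ominus t}}$. Applying this within the blocks and then across them, we see that its norm from $\ell_{t_1}(\ell_{t_2})$ to $\ell_{s_1}(\ell_{s_2})$ is $\|x\|_{\ell_{s_1\ominus t_1}(\ell_{s_2\ominus t_2})}$. Finitely supported $c\ge0$ suffice as tests.

\subsection{Function spaces}\label{ss:spaces}
Fix a smooth, radially non-increasing $\varphi_0$ that equals $1$ for $|\xi|\le5/4$ and vanishes for $|\xi|\ge3/2$. Put $S_n=\varphi_0(2^{-n}D)$ for $n\ge0$, $S_n=0$ for $n<0$, and $\Delta_j=S_j-S_{j-1}=\varphi_j(D)$. On the annulus
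\[
\Gamma_j=\{3/4\le2^{-j}|\xi|\le5/4\}
\]
we have $\varphi_j=1$, and all other $\varphi_l$ vanish there. The quasi-norms on $\mathcal S'$ are
\[
\|f\|_{B^\sigma_{u,r}}=\big\|(\sigma_j\|\Delta_jf\|_u)_j\big\|_{\ell_r},\qquad
\|f\|_{F^\sigma_{u,r}}=\big\|\,\|(\sigma_j\Delta_jf)_j\|_{\ell_r}\big\|_u\quad(u<\infty),
\]
\[
\|f\|_{F^\sigma_{\infty,r}}=\sup_{i\ge0,\ Q\in\mathcal D_i}\Big\langle\sum_{j\ge i}|\sigma_j\Delta_jf|^r\Big\rangle_Q^{1/r}\quad(r<\infty),\qquad F^\sigma_{\infty,\infty}=B^\sigma_{\infty,\infty}.
\]
We write $\|f\|_{A^\sigma_{u,r};I}$ when only the indices $j\in I$ are kept. By Minkowski's inequality and the inclusions between $\ell_s$-spaces,
\begin{equation}\label{mink}
\big\|(\|f\|_{F^\sigma_{p,r};I_k})_k\big\|_{\ell_{\max\{p,r\}}}\le\|f\|_{F^\sigma_{p,r}}\le\big\|(\|f\|_{F^\sigma_{p,r};I_k})_k\big\|_{\ell_{\min\{p,r\}}}.
\end{equation}

We use the following standard facts; see \cite{Tr1,Tr4}, and \cite{FL} for the lifting that reduces general $\sigma$ to $\sigma=1$. First, by the multiplier theorem,
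\begin{equation}\label{mult}
\|\partial_1^\mu f\|_{A^{(2^{-j\mu}\sigma_j)}_{u,r}}\lesssim\|f\|_{A^\sigma_{u,r}},\qquad
\Big\|\sum_{j\in I}\Delta_jf\Big\|_{A^s_{u,r}}\lesssim\|f\|_{A^s_{u,r};I}.
\end{equation}
The second estimate is needed only for $B$-spaces and for $F^s_{p,2}$, $p<\infty$. Next, put $\sigma^v_j=2^{jd(1/v-1/u)}\sigma_j$. The Franke--Jawerth embeddings state that
\begin{equation}\label{FJ}
B^{\sigma^{u_0}}_{u_0,u}\emb F^\sigma_{u,r}\emb B^{\sigma^{u_1}}_{u_1,u}
\end{equation}
for $0<u_0<u<u_1\le\infty$, and also for $u_0<u=u_1=\infty$. Finally, we need the classical embeddings of Sobolev spaces.

\begin{lem}\label{Lcl}
Let $\mu\in\N_0$ and $s=\mu+d/u-d/p$. Then
\begin{align*}
B^s_{u,\alpha}&\emb W^\mu_p\quad(u\le p),& F^\mu_{p,2}&\emb W^\mu_p\quad(1\le p<\infty),\\
W^\mu_p&\emb B^s_{u,\beta(\mu)}\quad(u\ge p),& W^\mu_p&\emb F^\mu_{p,2}\quad(1<p\le\infty).
\end{align*}
\end{lem}

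The case $\beta(\mu)=1$ follows from Kolyada's theorem \cite{Ko} that $W^1_1\emb B^{1-d+d/u}_{u,1}$ for $d\ge2$ and $1<u<d/(d-1)$. One applies it to the derivatives of order $\mu-1$ and then uses the Sobolev embedding for $B$-spaces. The other cases are in \cite{Tr1,Tr4}.

\subsection{Decomposition into blocks}
Put $K_n(f)=2^{-nm}\|f\|_p+\omega_m(f,2^{-n})_p$, so that $\|f\|_\BB\asymp\|(w_jK_j(f))\|_{\ell_q}$. Here $K_n$ is non-increasing and $2^{nm}K_n$ is non-decreasing. Moreover, $K_n(f)$ is equivalent to the $K$-functional $K(2^{-nm},f;L_p,W^m_p)$ \cite[Chapter 5, Theorem 4.12]{BS}. Hence
\begin{equation}\label{JB}
\begin{gathered}
K_n(f)\lesssim\min\{\|f\|_p,\,2^{-nm}\|f\|_{W^m_p}\},\\
\|f-S_nf\|_p+2^{-nm}\|S_nf\|_{W^m_p}\lesssim K_n(f).
\end{gathered}
\end{equation}
If $m_k=m$, then $\Psi_j>\Psi_{n_k}/2$ on $I_k$, by \eqref{blocks} and monotonicity. Therefore, with $\lambda_k=2^{-n_km_k}\Phi_{n_k}$, we have in all cases
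\begin{equation}\label{flat}
\Phi_j\asymp\lambda_k2^{jm_k},\qquad n_k\le j\le n_{k+1}.
\end{equation}
Define
\[
\|g\|_{(k)}=\lambda_k\|g\|_{W^{m_k}_p},\qquad P_k=S_{n_{k+1}-1}-S_{n_k-1},\qquad \widetilde P_k=S_{n_{k+1}}-S_{n_k-2},
\]
where $S_\infty$ is the identity. Then $\Delta_j\widetilde P_k=\Delta_j$ for $j\in I_k$.

\begin{lem}\label{Ldec}
\begin{enumerate}[\upshape(i)]
\item If $g_k$ has spectrum in $\bigcup_{j\in I_k}\operatorname{supp}\varphi_j$, then
\[
\Big\|\sum_kg_k\Big\|_\BB\lesssim\big\|(\|g_k\|_{(k)})_k\big\|_{\ell_q}.
\]
\item If $f\in\BB$ has compact spectrum, then
\[
\big\|(\|P_kf\|_{(k)}+\|\widetilde P_kf\|_{(k)})_k\big\|_{\ell_q}\lesssim\|f\|_\BB.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x_k=\|g_k\|_{(k)}$. By \eqref{JB}, \eqref{flat} and Bernstein's inequality, $\|g_k\|_p\lesssim x_k/\Phi_{n_k}$, and $\|g_k\|_{W^m_p}\lesssim x_k/\Psi_{n_{k+1}}$ if $n_{k+1}<\infty$. In particular $\sum g_k$ converges in $L_p$. The definition of $\Phi$ gives
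\[
\|w\|_{\ell_q(I_l)}\le\sup_{j\in I_l}\Phi_j,\qquad\|(2^{-jm}w_j)\|_{\ell_q(I_l)}\le\Psi_{n_l}.
\]
Use the first bound if $k>l$, or if $k=l$ and $m_k=0$. Use the second in the other cases. Together with \eqref{JB} and \eqref{blocks}, this yields
\[
\|(w_jK_j(g_k))_j\|_{\ell_q(I_l)}\lesssim2^{-|k-l|}x_k .
\]
Summing in $k$ and taking the $\ell_q$-norm in $l$ proves (i).

(ii) Since $K_j\ge K_n\min\{1,2^{(n-j)m}\}$ for all $j$ and $n$, we have $\Phi_nK_n(f)\lesssim\|f\|_\BB$. We localize this estimate. In the definition of $\Phi_{n_k}$, the indices $j\le n_{k-L}$ contribute at most $\Phi_{n_{k-L}}\le2^{-L}\Phi_{n_k}$. The indices $j\ge n_{k+L}$ contribute at most $2^{n_km}\Psi_{n_{k+L}}\le2^{-L}\Phi_{n_k}$. For $L=L(q)$ large enough, it follows that $\Phi_{n_k}K_{n_k}(f)$ is dominated by the $\ell_q$-norm of $(w_jK_j(f))$ over $\bigcup_{|l-k|\le L}I_l$. Hence
\[
\|(\Phi_{n_k}K_{n_k}(f))_k\|_{\ell_q}\lesssim\|f\|_\BB .
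\]
By \eqref{JB} and \eqref{flat}, both $\|P_kf\|_{(k)}$ and $\|\widetilde P_kf\|_{(k)}$ are dominated by $\Phi_{n_k}K_{n_k}(f)$ if $m_k=0$, and by $\Phi_{n_{k+1}}K_{n_{k+1}}(f)$ if $m_k=m$ and $I_k$ is finite. For an infinite block with $m_k=m$ they are dominated by $\sup_n\Phi_nK_n(f)$, because $f=S_nf$ for large $n$.
\end{proof}

\section{Littlewood--Paley pieces of integrable functions}\label{s:L1}

Throughout this section $a$ is any positive sequence, and
\[
0<r<1,\qquad\rho=r\ominus2=\frac{2r}{2-r},\qquad\kappa=r\ominus1=\frac r{1-r}\ge\rho .
\]
Note that $\rho=1$ precisely when $r=2/3$.

\subsection{Majorants}
Let $I$ be a finite interval. A positive sequence $M$ on $I$ is a \emph{majorant} of $a$ if
\begin{equation}\label{maj}
\sum_{\nu=1}^n\left(\frac{\|a\|_{\ell_\rho[j_{\nu-1},j_\nu)}}{M[j_0,j_\nu)}\right)^\kappa\le1
\quad\text{whenever } j_0<\dots<j_n,\ \ [j_0,j_n)\subset I .
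\end{equation}
Let $V_r(a,I)$ be the infimum of $\sum_{j\in I}M_j$ over all majorants. Then $V_{2/3}=V$. The functional $V_r$ is homogeneous and monotone in $a$, and $V_r(a,I)\ge\|a\|_{\ell_1(I)}$. Restricting a majorant to subintervals shows that $V_r$ is superadditive over disjoint intervals.

\begin{lem}\label{LV}
We have
\[
V_r(a,I)\lesssim\begin{cases}\|a\|_{\ell_\rho(I)},&r<2/3,\\ \sum_{j\in I}a_j\sqrt{\log(2+j-\min I)},&r=2/3,\\ \|a\|_{\ell_1(I)},&r>2/3.\end{cases}
\]
For $r=2/3$ and non-increasing $a$, the reverse estimate also holds.
\end{lem}

\begin{proof}
Assume that $\min I=0$ and that the right-hand side equals $1$. It suffices to find $M$ with $\sum M_j\lesssim1$ for which the sums in \eqref{maj} are bounded by a constant.

\emph{The case $r<2/3$.} Take $M_j=a_j^\rho$ and put $y_\nu=M[j_0,j_\nu)\le1$. Since $\kappa/\rho\ge1$ and $\varepsilon=\kappa/\rho-\kappa>0$, the sum in \eqref{maj} is
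\[
\sum_\nu(y_\nu-y_{\nu-1})^{\kappa/\rho}y_\nu^{-\kappa}\le\sum_\nu(y_\nu-y_{\nu-1})y_\nu^{\varepsilon-1}\le\int_0^1\max\{1,y^{\varepsilon-1}\}\,dy .
\]

\emph{The case $r>2/3$.} Put $t_j=a[0,j)$. We use the Marcinkiewicz function
\[
h(t)=1+\sum_{l\in I}\Big(\frac{a_l}{a_l+|t-t_l|}\Big)^\rho,\qquad M_j=\int_{t_j}^{t_{j+1}}h .
\]
Since $\rho>1$, we have $\sum M_j=\int_0^1h\lesssim1$. Fix $j_0$. For $j\ge j_0$ put $x_j=(a_j/a[j_0,j+1))^\rho$ and $X_j=1+\sum_{l\in I,\,l\ge j}x_l$. If $t_{j_0}\le t\le t_{j+1}$ and $l\ge j$, then $a_l+|t-t_l|\le2a[j_0,l+1)$. Hence $h(t)\gtrsim X_j$ for these $t$, and so $M[j_0,j+1)\gtrsim X_j\,a[j_0,j+1)$. Consequently
\[
\sum_\nu\left(\frac{\|a\|_{\ell_\rho[j_{\nu-1},j_\nu)}}{M[j_0,j_\nu)}\right)^\rho
\le\sum_{j\ge j_0}\Big(\frac{a_j}{M[j_0,j+1)}\Big)^\rho
\lesssim\sum_{j\ge j_0}\frac{X_j-X_{j+1}}{X_j^\rho}\le\int_1^\infty\frac{dy}{y^\rho}.
\]
This suffices because $\kappa\ge\rho$.

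\emph{The case $r=2/3$.} Take $M_j=a_j\sqrt{\log(2+j)}+(1+j)^{-2}$. Put $L=\log(2+j_0)$, $\varepsilon=(1+j_0)^{-2}$ and $y_\nu=a[j_0,j_\nu)\le2$. Then $M[j_0,j_\nu)\ge y_\nu\sqrt L+\varepsilon$, and the sum in \eqref{maj} is at most
\[
\sum_\nu\frac{y_\nu-y_{\nu-1}}{\sqrt L\,(y_\nu\sqrt L+\varepsilon)}\le\frac1L\log\Big(1+\frac{2\sqrt L}{\varepsilon}\Big)\lesssim1 .
\]

For the reverse estimate, first let $a=1$ on $[0,2N)$ with $N=2^l$, and let $M$ be a majorant. For $0\le j_0<N$ apply \eqref{defV} with $j_\nu=j_0+2^\nu$, $1\le\nu\le l$. The average of $M[j_0,j_0+2^\nu)$ over $j_0$ is at most $2^\nu\|M\|_{\ell_1}/N$. Averaging \eqref{defV} over $j_0$ and using Jensen's inequality, we get $\|M\|_{\ell_1}\ge N\sqrt l/2$. For non-increasing $a$, monotonicity and superadditivity now give
\[
V(a,I)\gtrsim a_0+\sum_{2^{l+1}\le|I|}2^l\sqrt{l+1}\;a_{2^{l+1}-1}\gtrsim\sum_{j\in I}a_j\sqrt{\log(2+j)}.\qedhere
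\]
\end{proof}

\subsection{The upper estimate}
Let $\zeta\in\mathcal S$ have spectrum in an annulus, and put $\zeta_j=2^{jd}\zeta(2^j\cdot)$.

\begin{prop}\label{Pup}
Let $J_k\subset\N_0$ be finitely many disjoint finite intervals, and let $f_k\in L_1$. Then
\begin{multline*}
\Big\|\Big(\sum_k\sum_{j\in J_k}|a_j\,\zeta_j*f_k|^r\Big)^{1/r}\Big\|_1\\
\lesssim\Big(\sum_k\|a\|^r_{\ell_\rho(J_k)}\|f_k\|_1^r\Big)^{1/r}+\sum_kV_r(a,J_k)\|f_k\|_1,
\end{multline*}
with a constant depending only on $d$, $r$ and $\zeta$.
\end{prop}

\begin{proof}
\emph{Step 1: a local estimate.} For $x\in Q\in\mathcal D_j$ put $Z_jf(x)=\sup_Q|\zeta_j*f|$. By Sobolev's inequality on a ball,
\[
\sum_{j\ge0}Z_jf(x)^2\lesssim\sum_{|\gamma|\le d}\sum_{j\ge0}\int_{|y|\le2\sqrt d}|(\partial^\gamma\zeta)_j*f(x+2^{-j}y)|^2\,dy .
\]
The right-hand side is the squared norm of a Hilbert space valued convolution operator. This operator is bounded on $L_2$ by Plancherel's theorem, and its kernel has gradient $O(|x|^{-d-1})$. Hence $f\mapsto(\sum_j(Z_jf)^2)^{1/2}$ is of weak type $(1,1)$ \cite[Chapter II, \S5]{St}.

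For $R\in\mathcal D_l$ with centre $x_R$, put
\[
E_R(f)=\int2^{ld}(1+2^l|y-x_R|)^{-d-1}|f(y)|\,dy .
\]
Then $\sum_{R\in\mathcal D_l}E_R(f)|R|\lesssim\|f\|_1$. Moreover,
\begin{equation}\label{kolm}
\int_R\Big(\sum_{j\ge l}(Z_jf)^2\Big)^{r/2}\lesssim E_R(f)^r|R| .
\end{equation}
For $f\chi_{3R}$ this is Kolmogorov's inequality, since $r<1$. For the remaining part of $f$ it follows from the bound $Z_j(f-f\chi_{3R})\lesssim2^{l-j}E_R(f)$ on $R$.

\emph{Step 2: stopping cubes.} By duality in $L_{1/r}$, it is enough to bound
\[
\Sigma=\sum_k\sum_{j\in J_k}\int(a_jZ_jf_k)^rg,\qquad g\ge0,\quad\|g\|_{1/(1-r)}=1,
\]
by the $r$-th power of the right-hand side in the proposition. Let $\mathcal T$ be the family of principal cubes of $g$. It contains $\mathcal D_0$, and with each $T$ it contains the maximal dyadic $Q\subset T$ such that $\langle g\rangle_Q>2\langle g\rangle_T$. These cubes $Q$ cover at most half of $T$. Hence $\sum_{T}\langle g\rangle_T^{1/(1-r)}|T|\lesssim1$, by the dyadic maximal theorem. H\"older's inequality then gives
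\begin{equation}\label{carl}
\sum_{T\in\mathcal T}\langle g\rangle_T|T|^{1-r}x_T^r\lesssim\Big(\sum_{T\in\mathcal T}x_T\Big)^r\qquad\text{for all }x_T\ge0 .
\end{equation}

Let $i(T)$ be the generation of $T$. Let $\mathcal C(T)$ be the set of dyadic cubes for which $T$ is the smallest member of $\mathcal T$ containing them. For $W\subset J_k$ put
\[
\Sigma_{T,k}(W)=\sum_{j\in W}\ \sum_{Q\in\mathcal C(T)\cap\mathcal D_j}\int_Q(a_jZ_jf_k)^r,\qquad
\phi_{T,k}(l)=\sum_{R\in\mathcal C(T)\cap\mathcal D_l}E_R(f_k)|R| .
\]
Since $Z_jf_k$ is constant on the cubes of $\mathcal D_j$,
\begin{equation}\label{split}
\Sigma\le2\sum_{T,k}\langle g\rangle_T\,\Sigma_{T,k}(J_k).
\end{equation}
Since the sets $\mathcal C(T)$ are disjoint,
\begin{equation}\label{pack}
\sum_T\phi_{T,k}(l)\lesssim\|f_k\|_1\qquad\text{for every }l .
\end{equation}

Suppose that $i(T)\le l\le\min W$. Each cube occurring in $\Sigma_{T,k}(W)$ lies in some $R\in\mathcal C(T)\cap\mathcal D_l$. Apply H\"older's inequality in $j$, then \eqref{kolm}, and then H\"older's inequality in $R$. We obtain
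\begin{equation}\label{window}
\Sigma_{T,k}(W)\lesssim|T|^{1-r}\big(\|a\|_{\ell_\rho(W)}\,\phi_{T,k}(l)\big)^r .
\end{equation}
The pairs with $i(T)>\max J_k$ contribute nothing to \eqref{split}. Two kinds of pairs remain.

\emph{Step 3: $i(T)<\min J_k$.} Use \eqref{window} with $W=J_k$ and $l=\min J_k$. By \eqref{carl} and \eqref{pack}, these terms of \eqref{split} add up to at most a constant times $\sum_k\|a\|_{\ell_\rho(J_k)}^r\|f_k\|_1^r$.

\emph{Step 4: $i(T)\in J_k$.} Let $M$ be a majorant of $a$ on each $J_k$. Put $j_0=i(T)$, and for $j\in J_k$, $j\ge j_0$, put
\[
\phi^*(j)=\min_{j_0\le l\le j}\phi_{T,k}(l).
\]
By \eqref{window}, the indices at which $\phi^*=0$ do not contribute. Split the others into consecutive intervals $W_\nu=[j_{\nu-1},j_\nu)$ on which $\varepsilon_\nu\le\phi^*<2\varepsilon_\nu$, where $\varepsilon_1>\varepsilon_2>\dots$ are integer powers of $2$. Then
\[
\sum_\nu\varepsilon_\nu\chi_{[j_0,j_\nu)}(j)\le2\phi^*(j)\le2\phi_{T,k}(j).
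\]
Apply \eqref{window} to each $W_\nu$, with an $l$ at which the minimum $\phi^*(j_{\nu-1})$ is attained. By H\"older's inequality and \eqref{maj},
\begin{align*}
|T|^{r-1}\Sigma_{T,k}(J_k)&\lesssim\sum_\nu\big(\varepsilon_\nu\|a\|_{\ell_\rho(W_\nu)}\big)^r\\
&\le\Big(\sum_\nu\varepsilon_\nu M[j_0,j_\nu)\Big)^r\le\Big(2\sum_{j\in J_k}M_j\phi_{T,k}(j)\Big)^r .
\end{align*}
Each $T$ occurs here for at most one $k$. By \eqref{carl} and \eqref{pack}, these terms of \eqref{split} add up to at most a constant times $\big(\sum_k\|f_k\|_1\sum_{j\in J_k}M_j\big)^r$. It remains to take the infimum over $M$.
\end{proof}

\subsection{The lower estimate at $r=2/3$}
Put $z_j=\cos2^jt$, and let $\mathbb E$ denote the mean over $t\in[0,2\pi]$. Suppose that $j$ runs through one residue class modulo $4$. Then $\sum_{l<j}2^l\le2^j/15$. Consequently,
\begin{equation}\label{indep}
\mathbb E\prod_jq_j(z_j)=\prod_j\mathbb E\,q_j(z_j)\qquad\text{for polynomials $q_j$ of degree at most $2$}.
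\end{equation}

\begin{prop}\label{Plow}
Let $I$ be a finite interval. There are a set $J\subset I$, contained in one residue class modulo $4$, and non-negative trigonometric polynomials $G_j$, $j\in J$, of degree at most $2^j/15$, such that
\[
H=1+\sum_{j\in J}z_jG_j\ge0,\qquad\mathbb EH=1,\qquad
\mathbb E\Big(\sum_{j\in J}(a_j|z_j|G_j)^{2/3}\Big)^{3/2}\gtrsim V(a,I).
\]
\end{prop}

\begin{proof}
\emph{Step 1: duality.} A \emph{chain} $\gamma$ consists of integers $j_0<\dots<j_n$ with $[j_0,j_n)\subset I$ and numbers $\varepsilon_1,\dots,\varepsilon_n\ge0$. Put
\[
\phi_\gamma=\sum_\nu\varepsilon_\nu\chi_{[j_0,j_\nu)},\qquad
v_\gamma(a)=\Big(\sum_\nu\big(\varepsilon_\nu\,a[j_{\nu-1},j_\nu)\big)^{2/3}\Big)^{3/2}.
\]
For $x\in[0,\infty)^I$, let $\Lambda(x)$ be the supremum of $\sum_\gamma v_\gamma(a)$ over finite families of chains, with repetitions allowed, such that $\sum_\gamma\phi_\gamma\le x$.

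The function $\Lambda$ is finite, homogeneous and superadditive, hence concave. Let $M$ be a supergradient of $\Lambda$ at $x=(1,\dots,1)$. By homogeneity, $\Lambda(1,\dots,1)=\sum M_j$ and $\Lambda(x)\le\sum M_jx_j$ for all $x$. In particular,
\[
v_\gamma(a)\le\sum_\nu\varepsilon_\nu M[j_0,j_\nu)\qquad\text{for every chain }\gamma.
\]
Chains with one point show that $M\ge a$, and the converse of H\"older's inequality shows that $M$ satisfies \eqref{defV}. Thus $\Lambda(1,\dots,1)\ge V(a,I)$.

We can therefore choose a finite family of chains with
\begin{equation}\label{family}
\sum_\gamma\phi_\gamma\le\frac12,\qquad\sum_\gamma v_\gamma(a)\gtrsim V(a,I).
\end{equation}
Since $v_\gamma$ is quasi-subadditive in $a$, \eqref{family} remains true when $a$ is replaced by $a\chi_J$, where $J$ is the intersection of $I$ with a suitable residue class. We make this replacement.

\emph{Step 2: the construction.} To each pair $\omega=(\gamma,\nu)$ attach
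\[
i_\omega=j_0,\qquad e_\omega=j_\nu,\qquad W_\omega=[j_{\nu-1},j_\nu),\qquad\varepsilon_\omega=\varepsilon_\nu,
\]
all taken from the chain $\gamma$. Discard the pairs for which $a$ vanishes on $W_\omega$. For $j\in W_\omega$ put
\[
s_{\omega,j}=\Big(a_j\Big/\sum_{l\in W_\omega}a_l\Big)^{1/2},\qquad
R_{\omega,j}=\prod_{l\in W_\omega,\ l<j}(1+s_{\omega,l}z_l),
\]
and let $R_\omega$ be the product over all $l\in W_\omega$. These Riesz products are non-negative.

The idea is to keep a reserve $U_i$ of mass. At time $i_\omega$ the pair $\omega$ withdraws mass $\varepsilon_\omega$, distributed like the reserve. It multiplies this by $R_\omega$ and returns it at time $e_\omega$. Formally, for $\min I\le i\le\max I+1$ define recursively
\[
U_i=1-\sum_{i_\omega<i}\varepsilon_\omega H_{i_\omega}+\sum_{e_\omega\le i}\varepsilon_\omega H_{i_\omega}R_\omega,\qquad
H_i=\frac{U_i}{p_i},\qquad p_i=1-\sum_{i_\omega<i<e_\omega}\varepsilon_\omega .
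\]
By \eqref{family}, $p_i\ge1/2$. By induction, $H_i$ is a polynomial in the variables $z_l$, $l\in J$, $l<i$, of degree at most one in each. By induction and \eqref{indep}, $\mathbb EU_i=p_i$, so $\mathbb EH_i=1$. Also $H_i\ge0$, by induction, because \eqref{family} gives
\[
U_{i+1}\ge U_i-H_i\sum_{i_\omega=i}\varepsilon_\omega=H_i\Big(1-\sum_{i_\omega\le i<e_\omega}\varepsilon_\omega\Big)\ge0 .
\]
Let $H=H_{\max I+1}$. At that time all the mass has been returned, so $H=1+\sum_\omega\varepsilon_\omega H_{i_\omega}(R_\omega-1)$. Since $R_\omega-1=\sum_{j\in W_\omega}s_{\omega,j}z_jR_{\omega,j}$, the function $H$ has the required form, with
\[
G_j=\sum_{\omega:\ j\in W_\omega}\varepsilon_\omega s_{\omega,j}H_{i_\omega}R_{\omega,j}\ge0 .
\]

\emph{Step 3: the estimate.} For a fixed chain the intervals $W_\omega$ are disjoint, and all the $H_{i_\omega}$ are the same function, which we call $H^\gamma$. The reverse Minkowski inequality in $\ell_{2/3}$ gives
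\[
\Big(\sum_j(a_j|z_j|G_j)^{2/3}\Big)^{3/2}\ge\sum_\gamma H^\gamma Y_\gamma^{3/2},
\]
where
\[
Y_\gamma=\sum_{\omega=(\gamma,\nu)}\ \sum_{j\in W_\omega\cap J}\big(\varepsilon_\omega a_js_{\omega,j}|z_j|R_{\omega,j}\big)^{2/3}.
\]
Let $\mathbb E_\gamma$ be the expectation for the probability density $H^\gamma$. For $X=|z_j|R_{\omega,j}$, \eqref{indep} yields
\[
\mathbb E_\gamma X\ge\mathbb E_\gamma z_j^2R_{\omega,j}=\tfrac12,\qquad
\mathbb E_\gamma X^2\le\prod_{l\in W_\omega}\big(1+\tfrac12s_{\omega,l}^2\big)\le e^{1/2}.
\]
Hence $\mathbb E_\gamma X^{2/3}\ge(\mathbb E_\gamma X)^{4/3}(\mathbb E_\gamma X^2)^{-1/3}\gtrsim1$. Moreover,
\[
\sum_{j\in W_\omega}(a_js_{\omega,j})^{2/3}=\Big(\sum_{j\in W_\omega}a_j\Big)^{2/3}.
\]
By Jensen's inequality, $\mathbb E_\gamma Y_\gamma^{3/2}\ge(\mathbb E_\gamma Y_\gamma)^{3/2}\gtrsim v_\gamma(a)$. Summing over $\gamma$ and using \eqref{family} completes the proof.
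\end{proof}

\section{Embeddings between the two scales}\label{s:suf}

From now on $a$ is the sequence \eqref{defa}. We begin with a reduction. The three spaces in \eqref{FJ} produce the same sequence $a$. In the situation of Theorem \ref{T1}(iii), choose $u_1<p$ if $u<p$, and $u_1=\infty$ if $u=p=\infty$. In that of Theorem \ref{T2}(ii), choose $u_0>p$. Then the two $B$-spaces in \eqref{FJ} have the same criterion as $B^\sigma_{u,u}$. So Theorem \ref{T1}(iii) and Theorem \ref{T2}(ii) follow from the respective parts (i), both as to sufficiency and as to necessity. We do not consider them further.

\begin{proof}[Proof of sufficiency in Theorem \ref{T1}]
In case (i), Lemma \ref{Lcl}, \eqref{mult} and \eqref{flat} give
\[
\|P_kf\|_{(k)}\lesssim\big\|(a_j^{-1}\sigma_j\|\Delta_jf\|_u)_j\big\|_{\ell_\alpha(I_k)}\le\|1/a\|_{\ell_{\alpha\ominus r}(I_k)}\|f\|_{B^\sigma_{u,r};I_k}.
\]
In case (ii) they give
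\[
\|P_kf\|_{(k)}\lesssim\big\|\,\|(a_j^{-1}\sigma_j\Delta_jf)_j\|_{\ell_2(I_k)}\big\|_p\le\|1/a\|_{\ell_{2\ominus r}(I_k)}\|f\|_{F^\sigma_{p,r};I_k}.
\]
Take the $\ell_q$-norm in $k$ and apply H\"older's inequality, together with \eqref{mink} in case (ii). Since $f=\sum_kP_kf$, Lemma \ref{Ldec}(i) gives the embedding.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T2}]
We have $\|S_nf\|_\BB\lesssim\|f\|_\BB$, and $\Delta_jS_nf=\Delta_jf$ for $j<n$. By monotone convergence we may assume that $f$ has compact spectrum. Put $f_k=\widetilde P_kf$ and $x_k=\|f_k\|_{(k)}$. Then $\Delta_jf=\Delta_jf_k$ for $j\in I_k$, and $\|x\|_{\ell_q}\lesssim\|f\|_\BB$ by Lemma \ref{Ldec}(ii).

In case (i), Lemma \ref{Lcl}, \eqref{flat} and H\"older's inequality give
\[
\|f\|_{B^\sigma_{u,r};I_k}\lesssim\|a\|_{\ell_{r\ominus\beta(m_k)}(I_k)}\,x_k .
\]
H\"older's inequality in $k$ finishes this case.

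In case (iii) with $p>1$, we obtain in the same way
\[
\|f\|_{F^\sigma_{p,r};I_k}\lesssim\|a\|_{\ell_{r\ominus2}(I_k)}\,\lambda_k\|f_k\|_{F^{m_k}_{p,2}}\lesssim\|a\|_{\ell_{r\ominus2}(I_k)}\,x_k .
\]
When $p=\infty$, the first step also uses Jensen's inequality on each cube if $r\le2$, and the embedding $F^{m_k}_{\infty,2}\emb F^{m_k}_{\infty,r}$ if $r>2$. Now apply \eqref{mink} and \eqref{C1}.

If $p=1\le r$, then \eqref{C2} is the criterion in (i) for $B^\sigma_{1,1}$, and $B^\sigma_{1,1}\emb F^\sigma_{1,r}$.

Finally let $p=1$ and $r<1$. The term $j=0$ is dominated by $\|f\|_1$. There are fixed Schwartz functions $\zeta^\gamma$, with spectra in an annulus, such that
\[
\Delta_jf=2^{-jm_k}\sum_{|\gamma|=m_k}\zeta^\gamma_j*\partial^\gamma f_k,\qquad j\in I_k,\quad j\ge1 .
\]
By \eqref{flat}, $\sigma_j|\Delta_jf|\lesssim\sum_{|\gamma|=m_k}a_j|\zeta^\gamma_j*(\lambda_k\partial^\gamma f_k)|$. Apply Proposition \ref{Pup} for each $\gamma$, with $J_k=I_k\cap[1,N]$, and let $N\to\infty$. This gives
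\[
\|f\|_{F^\sigma_{1,r}}\lesssim\|f\|_1+\Big(\sum_k\|a\|^r_{\ell_{r\ominus2}(I_k)}x_k^r\Big)^{1/r}+\sup_N\sum_kV_r(a,J_k)\,x_k .
\]
The second term is controlled by \eqref{C1}. If $r<2/3$, the third term is dominated by the second, by Lemma \ref{LV}. If $r\ge2/3$, it is controlled by \eqref{C2} and Lemma \ref{LV}.
\end{proof}

\section{Optimality of the embeddings}\label{s:nec}

\subsection{Test functions}
Choose $\psi\in\mathcal S$ with $\widehat\psi\ge0$, spectrum in $\{|\xi|\le1/8\}$, and $|\psi|\ge1$ on $[0,2\pi]^d$. Put
\[
\theta(x)=e^{ix_1}\psi(x),\qquad\theta_j=2^{jd/p}\theta(2^j\cdot).
\]
The spectrum of $\theta_j$ lies in $\Gamma_j$.

Suppose that finitely many rapidly decreasing functions, possibly vector-valued, are translated so that their mutual distances tend to infinity. Then the $L_s$-norm of their sum tends to the $\ell_s$-norm of their $L_s$-norms, for $0<s\le\infty$. We call translations \emph{separated} if they are large enough for this to hold up to a factor $2$. A sum of $n$ separated translates of $\psi$ has norm $\asymp n^{1/p}$ in $\BB$ and $\asymp n^{1/u}$ in $A^\sigma_{u,r}$. So $u\le p$ is necessary in Theorem \ref{T1}, and $u\ge p$ is necessary in Theorem \ref{T2}.

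It is enough to verify the remaining conditions separately on the blocks with $m_k=0$ and on those with $m_k=m$. Fix $\mu\in\{0,m\}$, and from now on use only blocks with $m_k=\mu$. Coefficient sequences $c$ are non-negative and finitely supported on these blocks. All test functions have the form
\begin{equation}\label{test}
f=\sum_k\lambda_k^{-1}\,\partial_1^{-\mu}h_k,
\end{equation}
where $\partial_1^{-\mu}$ is the multiplier $(i\xi_1)^{-\mu}$. The families we use are
\begin{align}
h_k&=\sum_{j\in I_k}c_j\theta_j(\cdot-y_j),\label{bump}\\
h_k(x+y_k)&=\psi(x)\sum_{j\in I_k}c_je^{i2^jx_1},\label{lac}
\end{align}
and three more introduced below. For \eqref{bump}, relation \eqref{flat} gives
\begin{equation}\label{bumpnorm}
\|f\|_{B^\sigma_{u,r}}\asymp\|ac\|_{\ell_r}
\end{equation}
for every choice of the points $y_j$.

\subsection{Necessity in Theorem \ref{T1}}
Assume that $A^\sigma_{u,r}\emb\BB$. For \eqref{bump} and \eqref{lac} we have $P_kf=\lambda_k^{-1}\partial_1^{-\mu}h_k$. Hence Lemma \ref{Ldec}(ii) gives
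\begin{equation}\label{nec1}
\big\|(\|h_k\|_p)_k\big\|_{\ell_q}\lesssim\|f\|_{A^\sigma_{u,r}}.
\end{equation}

Let $A=B$ and use \eqref{bump}. If $p<\infty$, take separated $y_j$. Then \eqref{nec1} and \eqref{bumpnorm} give $\|c\|_{\ell_q(\ell_p)}\lesssim\|ac\|_{\ell_r}$. If $p=\infty$, take $y_j=0$ and evaluate $h_k$ at the origin. This gives $\|c\|_{\ell_q(\ell_1)}\lesssim\|ac\|_{\ell_r}$. By the converse of H\"older's inequality, condition (i) follows, except when $2<u=p<\infty$.

Now let $u=p<\infty$ and use \eqref{lac}. The $L_p$-norm of a lacunary sum on $[0,2\pi]$ is equivalent to the $\ell_2$-norm of its coefficients \cite[Chapter V, \S8]{Zy}. So $\|h_k\|_p\gtrsim\|c\|_{\ell_2(I_k)}$. On the other hand,
\[
\sigma_j|\Delta_jf(x)|\lesssim a_jc_j(1+|x-y_k|)^{-d-1},\qquad j\in I_k .
\]
With all $y_k=0$ we get $\|c\|_{\ell_q(\ell_2)}\lesssim\|ac\|_{\ell_r}$, for both $A=B$ and $A=F$. This completes (i). For $A=F$, separated $y_k$ give in addition $\|c\|_{\ell_q(\ell_2)}\lesssim\|ac\|_{\ell_p(\ell_r)}$. The last two inequalities together give (ii). \qed

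\subsection{Necessity in Theorem \ref{T2}}\label{ss:nec2}
Assume that $\BB\emb A^\sigma_{u,r}$, and let $h_k$ have spectrum in $\bigcup_{j\in I_k}\operatorname{supp}\varphi_j$. By \eqref{mult} and Lemma \ref{Ldec}(i),
\begin{equation}\label{nec2}
\Big\|\sum_k\lambda_k^{-1}h_k\Big\|_{A^{(2^{-j\mu}\sigma_j)}_{u,r}}\lesssim\|f\|_{A^\sigma_{u,r}}\lesssim\big\|(\|\partial_1^{-\mu}h_k\|_{W^\mu_p})_k\big\|_{\ell_q}.
\end{equation}
We also note that
\begin{equation}\label{strip}
\|\partial_1^{-\mu}h\|_{W^\mu_p}\lesssim\|h\|_p\quad\text{if $h$ has spectrum in }\{|\xi_1|\ge1/2,\ |\xi'|\le1\}.
\end{equation}
Indeed, derivatives in $x'$ are handled by Bernstein's inequality. For $l\ge1$, the function $\xi_1^{-l}$ agrees on $|\xi_1|\ge1/2$ with the Fourier transform of a function in $L_1(\R)$.

\emph{Step 1: bumps.} Let $A=B$ and use \eqref{bump} with separated $y_j$. Since $\|\partial_1^{-\mu}\theta_j\|_{W^\mu_p}\lesssim1$, we obtain $\|ac\|_{\ell_r}\lesssim\|c\|_{\ell_q(\ell_p)}$. This proves (i) whenever $\beta(\mu)=p$.

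\emph{Step 2: complex Riesz products.} Let $u=p$. It suffices to consider $c$ supported in one residue class modulo $4$. Put $C_k=\|c\|_{\ell_2(I_k)}$. Let $h_k=0$ if $C_k=0$, and otherwise
\[
h_k(x+y_k)=C_k\Big(\prod_{j\in I_k}\Big(1+i\,\frac{c_j}{C_k}\cos2^jx_1\Big)-1\Big)\psi(x).
\]
The product has modulus at most $e^{1/2}$. By \eqref{strip}, the right-hand side of \eqref{nec2} is therefore $\lesssim\|c\|_{\ell_q(\ell_2)}$.

Expand the product and group the terms by their largest index $j$. The $j$-th group, multiplied by $\psi$, has spectrum in $\Gamma_j$. Since every factor has modulus at least $1$,
\[
|\Delta_jh_k(x+y_k)|\ge c_j|\cos2^jx_1|\,|\psi(x)|,\qquad j\in I_k .
\]
For any finitely supported $t_j\ge0$, we have $\|(t_j\cos2^jx_1)_j\|_{\ell_r}\gtrsim\|t\|_{\ell_r}$ on a subset of $[0,1]$ of measure $\gtrsim1$. For $r<\infty$ this is because the $r$-th power of the left-hand side is at most $\|t\|_{\ell_r}^r$ and has mean $\gtrsim\|t\|^r_{\ell_r}$. For $r=\infty$ one keeps the largest term.

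Thus $y_k=0$ gives $\|ac\|_{\ell_r}\lesssim\|c\|_{\ell_q(\ell_2)}$, for both $A=B$ and $A=F$. For $A=F$ and $p<\infty$, separated $y_k$ give $\|ac\|_{\ell_p(\ell_r)}\lesssim\|c\|_{\ell_q(\ell_2)}$. This proves \eqref{C1}, and also (i) when $u=p$ and $\beta(\mu)=2$.

\emph{Step 3: singular measures.} Let $p=1$ and $\beta(\mu)=\infty$. If $u>1$, so that $\mu=0$ or $d=1$, put $e=d$. If $u=1$, put $e=1$. Let $\delta$ be the Dirac measure at the origin when $e=d$, and its one-dimensional version in $x_1$ tensored with $\psi(0,x')$ when $e<d$. Then $\delta$ is a finite measure and $\widehat\delta\ge0$.

Take finite intervals $J_k\subset I_k\setminus\{0\}$ and finitely many numbers $C_k\ge0$, and put
\[
h_k=C_k\sum_{j\in J_k}\Delta_j\delta .
\]
The sum telescopes, so $\|h_k\|_1\lesssim C_k$. Using \eqref{strip} when $\mu\ge1$, we see that the right-hand side of \eqref{nec2} is $\lesssim\|C\|_{\ell_q}$.

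Let $h=\sum_k\lambda_k^{-1}h_k$ and $j\in J_k$. The Fourier transform of $\Delta_jh$ is at least $\lambda_k^{-1}C_k\varphi_j^2\widehat\delta\ge0$, and $\int\varphi_j^2\widehat\delta\asymp2^{je}$. Let $\varepsilon>0$ be a small constant, and consider the box where $|x_l|\le\varepsilon2^{-j}$ for $l\le e$ and $|x_l|\le\varepsilon$ for $l>e$. For $x$ in this box, $\cos(x\cdot\xi)\ge1/2$ on the spectrum of $\Delta_jh$. Hence, on the box,
\begin{equation}\label{box}
2^{-j\mu}\sigma_j|\Delta_jh|\gtrsim C_k\,2^{je}\sigma_j/\Phi_j .
\end{equation}
It follows that $2^{-j\mu}\sigma_j\|\Delta_jh\|_u\gtrsim C_ka_j$. For $A=B$ we get
\[
\big\|(C_k\|a\|_{\ell_r(J_k)})_k\big\|_{\ell_r}\lesssim\|C\|_{\ell_q},
\]
which completes the proof of (i). For $A=F$ and $u=1$, integrate \eqref{box} over the disjoint parts of the boxes where $|x_1|>\varepsilon2^{-j-1}$. This gives
\[
\sum_kC_k\|a\|_{\ell_1(J_k)}\lesssim\|C\|_{\ell_q},
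\]
and so \eqref{C2} holds for $r\ne2/3$.

\emph{Step 4: the critical index.} Let $A=F$, $u=p=1$ and $r=2/3$. For finite intervals $J_k\subset I_k$, let $H^{(k)}$ be the polynomial given by Proposition \ref{Plow} for $J_k$. Put
\[
h_k(x)=C_k\big(H^{(k)}(x_1)-1\big)\psi(x).
\]
Since $H^{(k)}$ is periodic and non-negative with mean $1$, we have $\|h_k\|_1\lesssim C_k$. By \eqref{strip}, the right-hand side of \eqref{nec2} is $\lesssim\|C\|_{\ell_q}$. The function $C_k\cos(2^jx_1)G_j(x_1)\psi(x)$ has spectrum in $\Gamma_j$, so it equals $\Delta_jh_k$. An $\ell_{2/3}$-sum over $k$ dominates the ordinary sum. Therefore Proposition \ref{Plow}, \eqref{flat} and \eqref{nec2} yield
\[
\sum_kC_kV(a,J_k)\lesssim\|C\|_{\ell_q}.
\]
This is \eqref{C2} for $r=2/3$. The proofs of Theorems \ref{T1} and \ref{T2} are complete. \qed

\section{Logarithmic smoothness and coincidence of spaces}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{Clog}]
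For $w_j=(1+j)^b$, the ratio $\Phi_n/n^{b+1/q}$ has a positive finite limit. Hence there are infinitely many blocks, and $n_{k+1}/n_k\to2^{1/(b+1/q)}>1$. For $k\ge1$ we have $|I_k|\asymp n_k$, and $a_j\asymp n_k^\eta$ on $I_k$. Thus
\[
\|a^{\pm1}\|_{\ell_\rho(I_k)}\asymp n_k^{\pm\eta+1/\rho},\qquad V(a,I_k)\asymp n_k^{\eta+1}\sqrt{\log(2n_k)},
\]
where the second relation follows from Lemma \ref{LV}. The sequence $(n_k^s)$ belongs to $\ell_\tau$ if and only if $s<0$, or $s=0$ and $\tau=\infty$. The sequence $(n_k^s\sqrt{\log(2n_k)})$ belongs to $\ell_\tau$ if and only if $s<0$. Substituting into Theorems \ref{T1} and \ref{T2} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CL1}]
Take $p=1$ and $w=(1,0,0,\dots)$. Then $\BB=L_1$, $\Phi=1$, and $\N_0$ is the only block. The first assertion is now Theorem \ref{T2}(iii).

The upper bound in the second assertion is trivial for $r\ge1$. For $r<1$ it follows from Proposition \ref{Pup} and Lemma \ref{LV}. For the lower bound, take the functions of Section \ref{ss:nec2} with $a=1$ on the interval $[1,N]$. Use Step 2 for $r<2/3$, Step 3 for $r>2/3$, and Step 4 together with \eqref{Vmon} for $r=2/3$.
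\end{proof}

\begin{proof}[Proof of Corollary \ref{Ceq}]
If both embeddings hold, then $u=p$ and both $a$ and $1/a$ are bounded. So we may assume that $u=p$ and $a\asymp1$. In this situation $a^{\pm1}\in\ell_\tau(\ell_\rho)$ if and only if both of the following hold:
\begin{itemize}
\item $\rho=\infty$, or $\sup_k|I_k|<\infty$;
\item $\tau=\infty$, or there are finitely many blocks.
\end{itemize}
The condition involving $V$ behaves here like the one with $\rho=1$, by Lemma \ref{LV} and the bound $V(a,I)\ge\|a\|_{\ell_1(I)}$.

All the inner exponents $\rho$ in the two theorems are infinite exactly when $p=r=2$ for $A=B$, and when $1<p<\infty$, $r=2$ for $A=F$. All the outer exponents $\tau$ are infinite exactly when $r=q$ for $A=B$, and when $p=q=r$ for $A=F$.

If the blocks have bounded length, only the outer exponents matter, and we obtain (a). If there are finitely many blocks, only the inner exponents matter, and we obtain (c). In the remaining case both matter, and we obtain (b).
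\end{proof}

\end{document}
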